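\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\px}{\tfrac{\partial}{\partial x}}
\newcommand{\py}{\tfrac{\partial}{\partial y}}

\begin{document}

\title[Orbits of minimal dimension of plane foliations]{Orbits of minimal
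dimension of foliations on the complex projective plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq2$. By a theorem of \textsc{Bedrouni} and \textsc{Mar\'{\i}n}, the
action of $\mathrm{Aut}(\pp)$ on the foliations of degree $d$ has exactly two
orbits of dimension $6$, and both are closed. We give a short proof of this
theorem, including the description of the two isotropy groups. Two suitably
chosen symmetries provide a rational first integral, and this first integral is
determined by the single equation $\gamma\,u\,r'(u)=r(u)$. The argument also shows
that no orbit has dimension less than $6$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The group $\mathrm{Aut}(\pp)=\mathrm{PGL}_3(\C)$ acts algebraically on the
quasi-projective variety $\mathbf{F}(d)$ of degree $d$ holomorphic foliations on $\pp$.
We write $\Orb(\F)$ for the orbit of $\F\in\mathbf{F}(d)$ and $\Iso(\F)$ for its
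isotropy group, so that $\dim\Orb(\F)=8-\dim\Iso(\F)$.

\smallskip
\noindent \textsc{Cerveau}, \textsc{D\'eserti}, \textsc{Garba Belko} and
\textsc{Meziani} showed that $\dim\Orb(\F)\geq6$ whenever $d\geq2$
(\cite[Proposition~2.3]{CDGBM10}). The case of equality was settled for $d=2$ in
\cite[Proposition~2.7]{CDGBM10}, for $d=3$ in \cite[Theorem~10]{AR16} and
\cite[Corollary~B]{BM19}, and for every $d\geq2$ by \textsc{Bedrouni} and
\textsc{Mar\'{\i}n} in \cite[Theorem~A]{BM21}. The purpose of this note is to give a
simpler proof of their theorem. We state it with the hypothesis $\dim\Iso(\F)\geq2$
in place of $\dim\Iso(\F)=2$, so that it contains the lower bound as well.

\begin{thmalph}\label{thm:A}
{\sl Fix $d\geq2$, and let $\F_1^d,\F_2^d\in\mathbf{F}(d)$ be given in the chart $z=1$ by
\begin{itemize}
\item[\texttt{1.}] $\omega_1^d=y^d\dd x+x^d(x\dd y-y\dd x)$;
\item[\texttt{2.}] $\omega_2^d=x^d\dd x+y^d(x\dd y-y\dd x)$.
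\end{itemize}
Every $\F\in\mathbf{F}(d)$ with $\dim\Iso(\F)\geq2$ is linearly conjugate to $\F_1^d$ or
to $\F_2^d$. The isotropy groups of these two foliations are
\begin{align*}
\Iso(\F_1^d)&=\left\{\left(\frac{\alpha^{d-1}x}{1+\beta x},\frac{\alpha^{d}y}{1+\beta x}\right)
\;\Big\vert\;\alpha\in\C^*,\ \beta\in\C\right\},\\
\Iso(\F_2^d)&=\left\{\left(\frac{\alpha^{d+1}x}{1+\beta x},\frac{\alpha^{d}y}{1+\beta x}\right)
\;\Big\vert\;\alpha\in\C^*,\ \beta\in\C\right\};
\end{align*}
they are not isomorphic, hence not conjugate. The orbits $\Orb(\F_1^d)$ and
$\Orb(\F_2^d)$ are closed in $\mathbf{F}(d)$ and have dimension $6$, and all other
orbits have dimension at least $7$.}
\end{thmalph}

\noindent The only earlier proof in arbitrary degree that we know of is that of
\cite[Section~2]{BM21}. It starts from \cite[Proposition~2.5]{CDGBM10}, according to
which a two-dimensional isotropy algebra is not abelian. It then sorts the non-abelian
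two-dimensional subalgebras of $\mathfrak{sl}_3(\C)$ into five types by matrix
computations, and integrates the invariance equations of a polynomial $1$-form for
each type.

\smallskip
\noindent Two observations replace this case analysis. First, since $\Iso(\F)$ is
algebraic, one generator of the subalgebra may be taken diagonalizable; the normal form
of the two generators is then read off from a basis of eigenvectors. Second, the two
generators $\X,\Y$ produce a rational first integral $f$ with $\Y(f)=1$ and
$\X(f)=f$. These conditions force $f=y+cx^n$ with $n\in\Z$, and the two foliations of
Theorem~\ref{thm:A} correspond to $n=1-d$ and $n=1+d$. No result of the papers cited above is
used in the proof.

\smallskip
\noindent Several ingredients have earlier sources. The fact that a symmetry gives an
integrating factor, and two symmetries a first integral, is classical and goes back to
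\textsc{Lie}. See \cite[Corollary~2]{PS02} and \cite[Section~2]{MPP06}, where the
normalization $\Y(f)=1$ also appears. Lemma~\ref{lem:integral} is a direct application
of this idea, and its first assertion is essentially
\cite[Proposition~2.5]{CDGBM10}. The first integrals of the $\F_i^d$ and the chart used
in Lemma~\ref{lem:models} are in \cite[Section~2]{BM21}. The pairs of
Lemma~\ref{lem:pair} span the algebras ($\mathfrak a$), ($\mathfrak b$), ($\mathfrak e$) of
\cite[Lemma~2.2]{BM21}, and our last step is the counterpart of the integration done
there for type ($\mathfrak a$).

\section{Notations and standard facts}

\subsection{Foliations and their symmetries}

An element $\F$ of $\mathbf{F}(d)$ is given by a $1$-form $\Omega$ on $\C^3$ which
vanishes on the radial vector field $\mathrm{R}$ and whose coefficients are coprime
homogeneous polynomials of degree $d+1$. A rational $1$-form on $\pp$ \textsl{defines}
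$\F$ if its pull-back to $\C^3$ is a nonzero rational multiple of $\Omega$.

\smallskip
\noindent Let $\chi(\pp)$ be the \textsc{Lie} algebra of holomorphic vector fields on
$\pp$ and $\iso(\F)\subset\chi(\pp)$ that of $\Iso(\F)$. The elements of $\iso(\F)$ are
the \textsl{symmetries} of $\F$. If $\W$ is a symmetry and $\theta$ defines $\F$, then
the \textsc{Lie} derivative $\Lie_\W\theta$ is a rational multiple of $\theta$.

\smallskip
\noindent Let $E$ be the space of linear forms on $\C^3$. An endomorphism of $E$ extends
to a derivation of $\C[x,y,z]$, that is, to a linear vector field on $\C^3$, and so
induces a vector field on $\pp$. We identify the \textsc{Lie} algebras
$\mathfrak{sl}(E)$ and $\chi(\pp)$ in this way.

\smallskip
\noindent If $d\geq2$, \textsl{no nonzero $\W\in\chi(\pp)$ is everywhere tangent to
$\F$}. Otherwise the nonzero form
$i_{\mathrm{R}}i_{\W}(\dd x\wedge\dd y\wedge\dd z)$, whose coefficients are quadratic,
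would be a polynomial multiple of $\Omega$, whose coefficients have degree at least $3$.

\subsection{Algebraic groups}

We need two textbook facts.
\begin{itemize}
\item[(F1)] The \textsc{Lie} algebra of an algebraic subgroup of $\mathrm{SL}(E)$ contains
the semisimple part $\X_s$ of each of its elements $\X$ (\cite[\S15.3]{Hum75}). This
applies to $\iso(\F)$. Moreover $\ad\X_s$ is the semisimple part of $\ad\X$
(\cite[\S4.2]{Hum72}), so $[\Y,\X]=\Y$ implies $[\Y,\X_s]=\Y$.
\item[(F2)] For an algebraic action on a variety, the boundary of an orbit is a union of
orbits of smaller dimension. In particular, orbits of minimal dimension are closed
(\cite[\S8.3]{Hum75}).
\end{itemize}

\section{Determination of the foliations $\F$ of degree at least $2$ with
$\dim\Iso(\F)\geq2$}

\noindent For $m\in\Z$, let $\M_m$ be the foliation defined in the chart $z=1$ by
$\dd y-x^m\dd x$. With $k=|m|$, its homogeneous $1$-form is
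\begin{equation}\label{eq:homog}
\begin{aligned}
&z^{k+1}\dd y-x^kz\,\dd x+(x^{k+1}-yz^k)\,\dd z&&\text{if } m\geq0,\\
&x^kz\,\dd y-z^{k+1}\dd x+(xz^k-x^ky)\,\dd z&&\text{if } m<0,
\end{aligned}
\end{equation}
so $\M_m$ has degree $|m|$. The automorphism $\sigma(x,y)=(y/x,1/x)$ of $\pp$ satisfies
\[
\sigma^*(\dd x-x^d\dd y)=\frac{\omega_1^d}{x^{d+2}}
\qquad\text{and}\qquad
\sigma^*(x^d\dd x-\dd y)=\frac{\omega_2^d}{x^{d+2}}.
\]
Hence $\F_1^d=\sigma^*\M_{-d}$ and $\F_2^d=\sigma^*\M_{d}$, and we can treat the two
models together.

\begin{lem}\label{lem:models}
{\sl For $|m|\geq2$, the group $\Iso(\M_m)$ consists of the maps
\[
g_{t,s}(x,y)=(tx,\;t^{m+1}y+s),\qquad t\in\C^*,\ s\in\C.
\]
Its center has order $|m+1|$.}
\end{lem}

\begin{proof}
Put $P=[0:1:0]$ and $L=\{z=0\}$. No line $y=ax+b$ is invariant by $\M_m$, because $x^m$
is not constant. The other lines, and the singular points, are read off
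from~(\ref{eq:homog}). If $m>0$, then $P$ is the only singular point and $L$ the only
invariant line. If $m<0$, then $L$ joins the only two singular points, $P$ and
$[1:0:0]$, and $P$ is the intersection of the only two invariant lines, $L$ and
$\{x=0\}$. In both cases every element of $\Iso(\M_m)$ preserves $P$ and $L$, so it has
the form
\[
(x,y)\mapsto(tx+p,\;bx+cy+s),\qquad tc\neq0.
\]
Such a map preserves $\M_m$ if and only if $t(tx+p)^m=cx^m+b$. Differentiating gives
$t^2(tx+p)^{m-1}=cx^{m-1}$. As $m\neq1$, the condition is therefore equivalent to $p=0$,
$c=t^{m+1}$, $b=0$.

Finally, $g_{t,s}$ commutes with all the $g_{1,s'}$ if and only if $t^{m+1}=1$, and with
all the $g_{t',0}$ if and only if $s=0$. This gives the center.
\end{proof}

\noindent The next lemma turns a pair of symmetries into a first integral.

\begin{lem}\label{lem:integral}
{\sl Let $\F$ have degree $d\geq2$, and let $\X,\Y\in\iso(\F)$ be linearly independent
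over $\C$, with $[\Y,\X]=\lambda\Y$ for some $\lambda\in\C$. Then $\lambda\neq0$. If
$\lambda=1$, there is a rational function $f$ such that $\dd f$ defines $\F$ and
\[
\Y(f)=1,\qquad \X(f)=f.
\]}
\end{lem}

\begin{proof}
Since $\Y$ is not tangent to $\F$, there is a rational $1$-form $\theta$ defining $\F$
with $\theta(\Y)=1$. For $\W\in\iso(\F)$ write $\Lie_\W\theta=h_\W\theta$. Evaluating on
$\Y$ gives
\[
h_\W=\W(\theta(\Y))-\theta([\W,\Y])=\theta([\Y,\W]).
\]
Thus $\Lie_\Y\theta=0$ and $\Lie_\X\theta=\lambda\theta$. By \textsc{Cartan}'s formula
the first equality reads $i_\Y\dd\theta=0$, so $\dd\theta=0$, because we are on a
surface. The second then reads $\dd f=\lambda\theta$, where $f=\theta(\X)$.

If $\lambda=0$, then $f$ is constant and $\X-f\Y$ is a nonzero element of $\chi(\pp)$
tangent to $\F$, which is impossible. If $\lambda=1$, then $\dd f=\theta$, whence
$\Y(f)=\theta(\Y)=1$ and $\X(f)=\theta(\X)=f$.
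\end{proof}

\noindent The last lemma is linear algebra.

\begin{lem}\label{lem:pair}
{\sl Let $\X,\Y\in\chi(\pp)$ satisfy $[\Y,\X]=\Y\neq0$, with $\X$ diagonalizable on $E$.
Then, in a suitable affine chart,
\[
\X=\gamma\,x\px+y\py,\qquad \Y=\varepsilon\,y\px+\py,
\]
where $\gamma\in\C$, $\varepsilon\in\{0,1\}$, and $\gamma=2$ if $\varepsilon=1$.}
\end{lem}

\begin{proof}
On $E$ we have $\X\Y=\Y(\X-1)$. So $\Y$ maps the $\mu$-eigenspace of $\X$ into the
$(\mu-1)$-eigenspace, and in particular $\Y^3=0$. There is a basis $x,y,z$ of $E$, made
of eigenvectors of $\X$, such that
\[
\Y x=\varepsilon y,\qquad \Y y=z,\qquad \Y z=0,\qquad \varepsilon\in\{0,1\}.
\]
Indeed, if $\Y^2\neq0$, take an eigenvector $x$ with $\Y^2x\neq0$ and put $y=\Y x$,
$z=\Y^2x$. If $\Y^2=0$, take an eigenvector $y$ with $z=\Y y\neq0$, and complete $z$ to a
basis of eigenvectors $z,x$ of the $\X$-stable plane $\ker\Y$.

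The eigenvalues of $x,y,z$ can be written $\mu+\gamma$, $\mu+1$, $\mu$, with $\gamma=2$
if $\varepsilon=1$. The chart $z=1$ is the required one.
\end{proof}

\begin{proof}[\sl Proof of Theorem~\ref{thm:A}]
Let $\F\in\mathbf{F}(d)$ satisfy $\dim\iso(\F)\geq2$.

\smallskip
\textbf{\textit{1.}} \textsl{Choice of two symmetries.} Pick $\W\neq0$ in $\iso(\F)$. The
operator $\ad\W$ has an eigenvector in $\iso(\F)/\C\W$, and any lift of it spans with
$\W$ a two-dimensional subalgebra. The derived algebra of this subalgebra has dimension
at most $1$, so there is a basis $\X,\Y$ with $[\Y,\X]=\lambda\Y$. By
Lemma~\ref{lem:integral} we have $\lambda\neq0$, and we rescale $\X$ to get $\lambda=1$.
By~(F1) we may replace $\X$ by $\X_s$. The two symmetries remain independent, since their
bracket is nonzero. We now take the coordinates $(x,y)$ of Lemma~\ref{lem:pair} and the
function $f$ of Lemma~\ref{lem:integral} for this pair.

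\smallskip
\textbf{\textit{2.}} \textsl{Computation of $f$.} Put $u=x-\varepsilon y^2/2$, so that
$\C(x,y)=\C(u,y)$. In the coordinates $(u,y)$ we have
\[
\Y=\py,\qquad \X=\gamma\,u\tfrac{\partial}{\partial u}+y\py .
\]
The equation $\Y(f)=1$ means that $f=y+r(u)$ with $r\in\C(u)$. Here $r\neq0$, since $\F$
is not a pencil of lines. The equation $\X(f)=f$ becomes
\[
\gamma\,u\,r'(u)=r(u).
\]
Expanding $r$ in a \textsc{Laurent} series at $u=0$, we find $r=cu^n$ with $c\in\C^*$,
$n\in\Z$ and $\gamma n=1$. In particular $\gamma\neq2$, so $\varepsilon=0$ and
\[
f=y+cx^n.
\]
After rescaling $y$ we get $\F=\M_{n-1}$. Comparing degrees gives $n-1=\pm d$, so $\F$ is
conjugate to $\F_1^d$ or to $\F_2^d$.

\smallskip
\textbf{\textit{3.}} \textsl{Isotropy groups and orbits.} For the maps $g_{t,s}$ of
Lemma~\ref{lem:models} we have
\[
\sigma^{-1}\circ g_{t,s}\circ\sigma=
\left(\frac{t^{-m-1}x}{1+\beta x},\frac{t^{-m}y}{1+\beta x}\right),
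\qquad \beta=s\,t^{-m-1}.
\]
Taking $m=-d$, $\alpha=t$, resp. $m=d$, $\alpha=1/t$, gives the stated description of
$\Iso(\F_1^d)$, resp. $\Iso(\F_2^d)$. These groups have dimension $2$. Their centers have
orders $d-1$ and $d+1$, so they are not isomorphic. Hence $\Orb(\F_1^d)$ and
$\Orb(\F_2^d)$ are distinct orbits of dimension $6$. By steps \textbf{\textit{1}} and
\textbf{\textit{2}}, every other orbit has dimension at least $7$. By~(F2), the two orbits
are therefore closed in $\mathbf{F}(d)$.
\end{proof}

\end{document}
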